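\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Real analytic sets and their generic holomorphic closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_p$ be the smallest complex analytic germ containing the germ at
$p$ of a real analytic set $R\subset\C^n$. A theorem of Shafikov
asserts that, for $R$ irreducible of constant dimension, $\dim X_p$ is
constant off a nowhere dense set, and that for coherent $R$ the germs
$X_p$ fit together there into one complex analytic set. We show by an
example in $\C^2$ that the first assertion is false as stated. We give
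a short proof of it when $R$ is coherent, or has a global equation, or
has local components of constant dimension. The second assertion is
proved in full, without assuming coherence or irreducibility.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a real analytic subset of a domain $\Omega\subset\C^n$, that
is, a closed subset given locally by real analytic equations. It is
\emph{irreducible} if it is not the union of two proper real analytic
subsets. For $p\in R$, the holomorphic germs which vanish on the germ
$R_p$ cut out the smallest complex analytic germ $X_p$ containing
$R_p$, called its \emph{holomorphic closure}. With these definitions,
the main theorem of Shafikov \cite[Theorem~1.1]{s} makes two assertions
about an irreducible $R$ of constant positive dimension. The first is
that $\dim X_p$ is constant outside a closed nowhere dense set
$S\subset R$. The second is that, if $R$ is coherent, the $X_p$ with
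$p\in R\setminus S$ are the germs of a single complex analytic set in a
neighbourhood of $R\setminus S$.

Our aim is a simple proof of this theorem. It cannot be proved exactly
as stated, because the first assertion fails for the set
\begin{equation}\label{ex}
 R=\{z_2=0\}\cup
 \left\{\bigl(e^{(1+i)s^2},\,(1+is)u\bigr):\ s,u\in\R\right\}\subset\C^2
\end{equation}
(see Theorem~\ref{t2}). We therefore prove the first assertion under
any one of three additional hypotheses. The second needs none, and
holds in a stronger form.

\begin{thm}\label{t1}
Let $R$ be a real analytic subset of constant dimension $m>0$ of a
domain $\Omega\subset\C^n$. There is a closed nowhere dense set
$S\subset R$ with the following properties.

(i) Suppose that $R$ is irreducible and that at least one of these
conditions holds:
\begin{itemize}
\item[(a)] $R$ is coherent;
\item[(b)] $R$ is the zero set of a real analytic function defined in a
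neighbourhood of $R$;
\item[(c)] each irreducible component of each germ of $R$ has a
representative of constant dimension.
\end{itemize}
Then $\dim X_p$ has the same value $d>0$ at all points
$p\in R\setminus S$.

(ii) Without any further assumption, some neighbourhood of
$R\setminus S$ contains a closed complex submanifold $X$ (possibly with
components of different dimensions) whose germ at every
$p\in R\setminus S$ is $X_p$.
\end{thm}

For coherent sets this contains the whole of \cite[Theorem~1.1]{s}.
Conditions (b) and (c) allow non-coherent sets: (b) holds for all real
algebraic sets, and (c) for all locally irreducible sets of constant
dimension. Condition (c) is the one used tacitly in \cite{s}; see
Remark~\ref{gap}.

The set $S$ is explicit. It consists of the singular points of $R$ and
the regular points near which
$$h(p)=\dim_\C\,(T_pR+iT_pR)$$
is not constant. Outside $S$, the constant rank theorem shows that
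$X_p$ is smooth of dimension $h(p)$, and that $h(p)$ is the generic rank
of a fixed linear map on any irreducible $m$-dimensional complex
analytic set in $\C^{2n}$ containing $R_p$. It follows, under (a), (b) or (c),
that the closures of the level sets of $h$ on $R\setminus S$ are real
analytic, and irreducibility leaves room for only one of them.

The argument in \cite{s} eliminates the conjugate variables one at a
time, using the Cartan--Remmert theorem and the proper mapping theorem,
and then continues along paths in $R$. Adamus and Shafikov \cite{as}
gave a second argument, aimed at the finer conclusion that $S$ is
analytic. It uses Paw{\l}ucki's theorem on Gabrielov regularity,
resolution of singularities, and the same paths. None of these tools is
needed here. The idea of reading $\dim X_p$ from a projection of the
complexification comes from \cite{s} and \cite{as}; see also Lamel and
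Lebl \cite{ll}, who treat Segre nondegenerate varieties.

The next result shows that the additional hypothesis in (i) cannot be
omitted.

\begin{thm}\label{t2}
The set \eqref{ex} is an irreducible real analytic subset of $\C^2$ of
constant dimension $2$. One has $\dim X_p=1$ on $R\cap\{|z_1|<1\}$ and
$\dim X_p=2$ on $R\cap\{z_2\ne0\}$, and both sets are non-empty and open
in $R$.
\end{thm}

This set is a complex line near the origin, so it is also a
counterexample to \cite[Corollary~1.2]{s}. It likewise contradicts
\cite[Theorem~1.1]{as}. (Numbers refer to the arXiv versions.) The
construction hides the stick of an umbrella inside a plane. This device
is not new: Lebl \cite{le} uses it to produce an irreducible surface in
$\R^3$ which properly contains a plane, and such phenomena go back to
Cartan \cite{ca} and Bruhat and Cartan \cite{bc}. Adamus \cite{ad} has
recently applied it to arc-symmetric sets. What we add is a position in
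$\C^2$ for which the plane is complex and the umbrella is generically
totally real.

\section{Real analytic sets and their components}

We identify $\C^n$ with $\R^{2n}$ and regard the latter as the set of
real points of $\C^{2n}$. The dimension of a real analytic set is the
largest dimension of a real analytic submanifold contained in it. The
set has constant dimension $m$ if all its non-empty open subsets have
dimension $m$. It is \emph{coherent} if the sheaf $\mathcal I$ of real
analytic germs vanishing on it is locally finitely generated. The points
near which an analytic set $A$ is an analytic manifold form $\reg A$,
and the others form $\sing A$. We use the following standard facts; see
\cite{ca} and \cite{n}.

\begin{itemize}
\item[(F1)] An analytic subset of a connected manifold which has an
interior point is the whole manifold. A holomorphic germ at a real point
which vanishes at real points is zero.
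\item[(F2)] A real analytic germ is the union of finitely many
irreducible components, none contained in the union of the others. The
\emph{complexification} of a real analytic germ $B$, that is, the
smallest complex analytic germ in $\C^{2n}$ containing it, has complex
dimension $\dim B$, and is irreducible if $B$ is.
\item[(F3)] The singular points of a real analytic set of dimension $m$
lie locally in a real analytic set of dimension less than $m$.
\item[(F4)] A complex analytic set $A$ is the locally finite union of
its irreducible components, and $\sing A$ is analytic of smaller
dimension. If $A$ is irreducible, then $\reg A$ is connected and proper
analytic subsets of $A$ have smaller dimension. An irreducible germ has
an irreducible representative.
\item[(F5)] (Oka.) If a sheaf $\mathcal I$ of ideals of real analytic
germs is locally finitely generated, then so is
$(\mathcal I:g)=\{f: fg\in\mathcal I\}$ for any real analytic $g$.
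\end{itemize}

Conditions (a)--(c) enter only through the next proposition. It is
classical in substance (cf.\ \cite{ca}, \cite{wb}), and we include a
proof.

\begin{prop}\label{p}
Under the hypotheses of Theorem~\ref{t1}(i), every $a\in R$ has an open
neighbourhood $U\subset\Omega$ such that
$$R\cap U=B_1\cup\dots\cup B_l,$$
where each $B_j$ is a real analytic subset of $U$ of constant dimension
$m$, and lies in an irreducible $m$-dimensional complex analytic subset
$A_j$ of an open set in $\C^{2n}$.
\end{prop}

\begin{proof}
Assume (c), and let the $B_j$ be representatives of constant dimension
of the components of $R_a$. Each $B_j$ has a point outside the others,
near which it coincides with $R$, so its dimension is $m$. Take for
$A_j$ an irreducible representative of the complexification of
$(B_j)_a$, and shrink $U$.

Next, (a) implies (c). Given a component $B$ of $R_a$, choose a real
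analytic function $g$ near $a$ which vanishes on the other components
but not identically on $B$. Let $Z$ be the closure of
$R\cap\{g\neq0\}$ in the domain of $g$. It has constant dimension $m$,
being the closure of an open subset of $R$. A point $b$ lies in $Z$
exactly when $g_b\notin\mathcal I_b$. Hence $Z$ is the zero set of
$(\mathcal I:g)$, and it is analytic by (F5). Since
$B=Z_a\cup(B\cap\{g=0\})$ is irreducible, $B=Z_a$.

Finally assume (b), with a defining function on an open set $U$,
$R\subset U\subset\Omega$. Extend the function holomorphically to an
open set $\tilde U\subset\C^{2n}$ which is invariant under the
conjugation $\sigma$ of $\C^{2n}$ and satisfies
$\tilde U\cap\R^{2n}=U$. Thus there are complex analytic subsets $A$ of
$\tilde U$ with $A\cap\R^{2n}=R$. Choose one of least dimension. It is
the union of finitely many components through $a$ and an analytic set
missing $a$. As $R$ is irreducible, one of these components contains
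$R$, so we may take $A$ irreducible. By minimality,
$\dim(A\cap\sigma A)=\dim A$, whence $A=\sigma A$. Again by minimality,
some $p\in R$ is a regular point of $A$. Since $A=\sigma A$, in suitable
real linear coordinates $A$ is near $p$ the graph of a holomorphic map
which is real at real points. Hence $\dim A=\dim R_p=m$, and we take
$l=1$, $B_1=R$, $A_1=A$.
\end{proof}

\section{Ranks of projections of analytic sets}

Let $\pi:\C^{2n}\to\C^n$, $\pi(x,y)=x+iy$, be the complex linear
extension of the identification $\R^{2n}=\C^n$. For an irreducible
complex analytic subset $A$ of an open set in $\C^{2n}$, let $r(A)$ be
the maximal rank of $\pi|_{\reg A}$. Because $\reg A$ is connected, this
rank is attained on a dense subset of $\reg A$.

Let $R$ have constant dimension $m>0$, and let $M$ be the set of points
of $\reg R$ near which $h$ is constant. Part (1) of the following lemma
is the well-known construction of the intrinsic complexification of a CR
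manifold; we follow the argument of \cite[Proposition~1.4]{as}.

\begin{lem}\label{l}
Let $p\in M$.

(1) There are an open neighbourhood $U$ of $p$ in $\Omega$ and a closed
complex submanifold $Y\subset U$ of dimension $h(p)$ such that $Y_q=X_q$
for all $q\in R\cap U$.

(2) If $R_p$ lies in an irreducible $m$-dimensional complex analytic
subset $A$ of an open set in $\C^{2n}$, then $h(p)=r(A)$.
\end{lem}

\begin{proof}
Put $k=h(p)$. A real analytic parametrization of $R$ near $p$ extends to
a holomorphic embedding $\varphi:V\to\C^{2n}$ of a small ball
$V\subset\C^m$ centred at $0$, with $\varphi(0)=p$. Let
$F=\pi\circ\varphi$. For real $t$, the image of $dF_t$ is
$T_{F(t)}R+iT_{F(t)}R$, which has dimension $k$. The minors of $dF$ of
order $k+1$ therefore vanish at real points, and so identically. After
shrinking $V$, the map $F$ has constant rank $k$.

(1) By the constant rank theorem, $F$ is a submersion of a neighbourhood
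$V'$ of $0$ onto a $k$-dimensional complex submanifold $Y'$. Choose $U$
so small that $Y=Y'\cap U$ is closed in $U$ and
$R\cap U\subset F(V'\cap\R^m)$. Let $q=F(t)\in R\cap U$ with
$t\in V'\cap\R^m$. For a holomorphic germ $f$ at $q$,
$$
 f|_{R_q}=0\iff f\circ F=0\text{ near $t$ in }\R^m
 \iff f\circ F=0\text{ near $t$ in }\C^m\iff f|_{Y_q}=0 .
$$
Thus $Y_q=X_q$.

(2) The local equations of $A$, composed with $\varphi$, vanish at real
points. So $\varphi(V)\subset A$ if $V$ is small. The $m$-dimensional
manifold $\varphi(V)$ is not contained in $\sing A$, and therefore
contains a non-empty open subset of $\reg A$. The rank of $\pi$ on this
subset is $k$, so $k=r(A)$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

The set $M$ is open in $R$. Put $S=R\setminus M$. We first check that
\begin{equation}\label{dense}
 M\cap B\ \text{ is dense in }\ B
\end{equation}
whenever $B\subset R$ is a real analytic subset of constant dimension
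$m$ of some open set. A non-empty open subset of $B$ contains an
$m$-dimensional manifold. By (F3) this manifold meets $\reg R$, and so
it contains a non-empty open subset $G$ of $\reg R$. Since $h$ is
integer-valued and lower semicontinuous, a point where $h|_G$ is largest
belongs to $M$. This proves \eqref{dense}. Taking $B=R$ shows that $S$
is nowhere dense.

\smallskip
(i) For $1\le k\le n$, let $R^k$ be the closure in $R$ of
$M^k=\{p\in M:h(p)=k\}$. Then $R=R^1\cup\dots\cup R^n$. Let $U$, $B_j$,
$A_j$ be as in Proposition~\ref{p}. If $p\in M\cap B_j$, then
$(B_j)_p$ is an $m$-dimensional analytic subgerm of the $m$-dimensional
manifold germ $R_p$, so it equals $R_p$ by (F1). Lemma~\ref{l}(2) gives
$h(p)=r(A_j)$. Hence $M^k\cap U$ is the union of the sets $M\cap B_j$
with $r(A_j)=k$. Taking closures and using \eqref{dense}, we obtain
$$R^k\cap U=\bigcup_{r(A_j)=k}B_j .$$
So each $R^k$ is a real analytic subset of $\Omega$. As $R$ is
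irreducible, $R=R^d$ for some $d\ge 1$. The function $h$ is locally
constant on $M$, so $h=d$ on all of $M$. By Lemma~\ref{l}(1),
$\dim X_p=d$ for every $p\in M$.

\smallskip
(ii) We glue the manifolds of Lemma~\ref{l}(1) by the usual argument for
extending a section of a sheaf from a closed set. Since $M$ is closed in
$\Omega\setminus S$, it is covered by a family of open sets $V_j$,
locally finite in $\Omega\setminus S$, with
$V_j\Subset U_j\subset\Omega\setminus S$ and $Y_j\subset U_j$ as in that
lemma. Let $W$ be the set of $x\in\bigcup V_j$ such that the germs
$(Y_j)_x$, for all $j$ with $x\in\overline{V_j}$, coincide. Then
$M\subset W$, since at $x\in M$ all these germs equal $X_x$. Also $W$ is
open: a small neighbourhood of $x\in W$ meets only the finitely many
$\overline{V_j}$ which contain $x$, and the corresponding $Y_j$ agree
near $x$. The set
$$X=W\cap\bigcup_j\,(Y_j\cap V_j)$$
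coincides with $Y_j$ in $W\cap V_j$. It is therefore a closed complex
submanifold of $W$ with germ $X_p$ at each $p\in M$. \qed

\section{Proof of Theorem \ref{t2}}

Put
$$\gamma(x)=e^{(1+i)x},\qquad
\psi(s,u)=\bigl(\gamma(s^2),(1+is)u\bigr),$$
so that $R=L\cup K$ with $L=\{z_2=0\}$ and $K=\psi(\R^2)$.

\smallskip
\emph{$R$ is real analytic of constant dimension $2$.} The map
$\Phi(x,u,v)=(\gamma(x),u+iv)$ has the real analytic left inverse
$(\log|z_1|,\operatorname{Re}z_2,\operatorname{Im}z_2)$, so it embeds
$\R^3$ as a closed real analytic submanifold of $\{z_1\neq0\}$.
Whitney's umbrella $\{v^2=xu^2\}$ is the union of the $x$-axis and the
points $(s^2,u,su)$. Its image
$$E=K\cup\bigl(\gamma(\R)\times\{0\}\bigr)$$
under $\Phi$ is thus a real analytic subset of $\{z_1\ne0\}$. Now $R$
coincides with $L\cup E$ in $\{z_1\ne0\}$, and with $L$ in
$\{|z_1|<1\}$, because $|z_1|\ge1$ on $K$. These two open sets cover
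$\C^2$, so $R$ is a closed real analytic subset of $\C^2$. It is the
union of the smooth surfaces $L$ and
$R\setminus L=\Phi(\{x=v^2/u^2,\ u\ne0\})$, and so has constant
dimension $2$.

\smallskip
\emph{$R$ is irreducible.} Let $R=Q\cup Q'$ with $Q$ and $Q'$ real
analytic subsets of $\C^2$. Their preimages under $\psi$ are closed
analytic sets covering $\R^2$. One of them has an interior point, so by
(F1) we may assume $K\subset Q$. Then $(\gamma(x),0)\in Q$ for all
$x\ge0$, and by (F1) for all $x\in\R$. Being closed, $Q$ contains the
origin. Every real line in $L$ through the origin meets the spiral
$\gamma(\R)\times\{0\}$ in a sequence of points tending to the origin.
Hence real analytic equations for $Q$ in a ball centred at the origin
vanish on all these lines. So $Q$ contains a disc in $L$, and by (F1)
all of $L$. Thus $Q=R$.

\smallskip
\emph{The holomorphic closures.} At points of $R\cap\{|z_1|<1\}$ we have
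$R_p=L_p$, so $\dim X_p=1$. A point $p$ of $R\cap\{z_2\ne0\}$ has the
form $\psi(s_0,u_0)$. The formula for $\psi$ defines a holomorphic map
$\C^2\to\C^2$ whose Jacobian determinant $2(1+i)s(1+is)\gamma(s^2)$ is
not identically zero. If a holomorphic germ $f$ vanishes on $R_p$, then
$f\circ\psi$ vanishes near $(s_0,u_0)$ in $\R^2$, and hence in $\C^2$.
The image under $\psi$ of any non-empty open subset of $\C^2$ has
interior points, so $f=0$. Therefore $\dim X_p=2$. The two sets contain
$(0,0)$ and $(1,1)$ respectively. \qed

\begin{rem}\label{gap}
In \cite[Section~4]{s} and \cite[Section~3]{as}, the generic value of
$\dim X_p$ is carried along a path which, near each of its points, stays
in one local irreducible component of $R$. This requires the component
to keep dimension $m$ along the path. Condition (c) guarantees that, but
constant dimension of $R$ does not. In the example, the components of
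$R$ at $(1,0)$ are the germs of $L$ and $E$. As $x$ decreases through
$0$, the path $(\gamma(x),0)$ stays in $E$ but passes onto its
one-dimensional stick. Near the points of the stick $R$ equals $L$, and
the value of $\dim X_p$ has dropped from $2$ to $1$.
\end{rem}

\end{document}
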